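\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A non-noetherian prime Calabi-Yau algebra]
{A non-noetherian prime Calabi-Yau algebra of dimension four and polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

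\begin{abstract}
We exhibit an algebra with two vertices, five arrows and six cubic relations
which is Calabi-Yau of dimension four, has Gelfand-Kirillov dimension six, and
is a prime Goldie piecewise domain, but which fails the ascending chain
condition even for two-sided ideals. Thus the noetherian conjecture for
Artin-Schelter regular algebras does not extend to graded Calabi-Yau algebras,
even if one allows only one extra vertex and assumes the analogue of the domain
conjecture. A corner of the algebra is a connected graded Artin-Schelter
Gorenstein domain of finite Gelfand-Kirillov dimension which is not noetherian.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Artin and Schelter introduced their regular algebras in \cite{AS} as
noncommutative analogues of polynomial rings. A basic problem since then has been
to decide whether homological regularity and polynomial growth force a ring to be
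noetherian. Artin, Tate and Van den Bergh proved that regular algebras of
dimension three generated in degree one are noetherian domains
\cite{ATV1, ATV2}, and they conjectured the same in every dimension
\cite[p.~338]{ATV2}. Some growth condition is needed: there are regular algebras
of exponential growth which are not noetherian \cite{Zh}, or not even coherent
\cite{Ge}. See \cite{Ro2} for a survey.

Reyes, Rogalski and Zhang showed that, apart from the growth condition, the
Artin-Schelter (AS) regular algebras are exactly the connected graded skew
Calabi-Yau algebras \cite[Lemma 1.2]{RRZ}. Reyes and Rogalski extended this
description to locally finite graded algebras \cite{RR2}, and they proposed that
the dichotomy between polynomial and exponential growth should remain decisive in
that setting \cite[Section 1]{RR1}.

We use the following notation. Algebras are defined over a field $\kk$, and
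$A^e=A\otimes_{\kk} A^{op}$. A graded algebra is $\NN$-graded with
finite dimensional homogeneous components. Paths in a quiver are composed from
left to right. Gelfand-Kirillov dimension is abbreviated to GK-dimension.

\begin{definition}
\label{def0.1}
Let $A$ be an algebra.
\begin{enumerate}
\item[(a)] \cite{Gi, RRZ} Suppose that $A$ has a finite resolution by finitely
generated projective $A^e$-modules, and that $\Ext^i_{A^e}(A,A^e)=0$ for
$i\neq d$. Then $A$ is \emph{skew Calabi-Yau} of dimension $d$ if
$\Ext^d_{A^e}(A,A^e)\cong {}^1A^{\mu}$ for an automorphism $\mu$, and
\emph{Calabi-Yau} (CY) if one can take $\mu$ to be the identity.
\item[(b)] \cite{GS} Let $e_0,\dots,e_n$ be orthogonal idempotents with sum $1$.
Then $A$ is a \emph{piecewise domain} with respect to them if $fg\neq 0$
whenever $0\neq f\in e_aAe_b$ and $0\neq g\in e_bAe_c$.
\end{enumerate}
\end{definition}

A prime piecewise domain is the natural counterpart of a domain for a factor of a
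path algebra. The following question is recorded as open in \cite{Ro1}. Its answer
is yes in dimension at most two \cite[Section 6]{RR2}.

\begin{question}
\label{que0.2}
Is every graded skew CY algebra of finite GK-dimension noetherian?
\end{question}

We show that the answer is no already in dimension four, on a quiver with two
vertices, and for a prime piecewise domain. Let $Q$ be the quiver with vertices
$0,1$ and arrows
\[
u,v\colon 0\longrightarrow 1,\qquad x_1,x_2,x_3\colon 1\longrightarrow 0 .
\]
\emph{Unless we say otherwise, $(i,j,k)$ denotes a cyclic permutation of
$(1,2,3)$.} Fix multiplicatively independent scalars $t_1,t_2,t_3\in\kk^\times$,
for example $2,3,5$ in characteristic zero. Such scalars exist whenever $\kk$ is
not algebraic over a finite field. Put $a_i=u+t_kv$ and $b_i=t_ku+v$, and define
\begin{equation}
\label{E0.2.1}\tag{E0.2.1}
r_i=t_j\,ux_iv-t_i\,vx_iu,\qquad s_i=x_j\,a_i\,x_k-x_k\,b_i\,x_j .
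\end{equation}
From now on
\[
A=\kk Q/(r_1,r_2,r_3,s_1,s_2,s_3),
\]
graded by path length, and $e_0,e_1$ are the idempotents at the vertices.

\begin{theorem}
\label{thm0.3}
The algebra $A$ has the following properties.
\begin{enumerate}
\item[(a)] It is CY of dimension $4$, and has global dimension $4$.
\item[(b)] It has GK-dimension $6$.
\item[(c)] It is a piecewise domain with respect to $e_0,e_1$, and it is a prime
left and right Goldie ring.
\item[(d)] Let $y_i=ux_i$ and $g_n=y_1(y_1y_2y_3)^ny_3$ for $n\geq 1$. No $g_n$
lies in the ideal generated by the others. In particular $A$ fails the ascending
chain condition on two-sided ideals, and is neither left nor right noetherian.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are proved in Section \ref{sec4}, and parts (c) and (d) in
Section \ref{sec5}. Polynomial extensions give examples in higher dimensions.

\begin{corollary}
\label{cor0.4}
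For every $d\geq 4$ there is a graded CY algebra of dimension $d$ and finite
GK-dimension which is a prime Goldie piecewise domain on two vertices and is
not noetherian.
\end{corollary}

The theorem also has a consequence for connected graded algebras. Recall that a
connected graded algebra $B$ is \emph{AS Gorenstein} of dimension $d$ if, on each
side, it has injective dimension $d$ and $\Ext^n_B(\kk,B)$ is one-dimensional for
$n=d$ and zero otherwise.

\begin{corollary}
\label{cor0.5}
Let $B=e_0Ae_0$, graded by half the path length. Then $B$ is a connected graded
AS Gorenstein domain of dimension $4$, generated by six elements of degree one,
with Hilbert series $(1+z^3)/(1-z)^6$. It fails the ascending chain condition on
two-sided ideals.
\end{corollary}

We do not decide the conjecture of \cite{ATV2} for connected regular algebras: the
algebra $A$ has two vertices, and we make no claim of regularity for $B$. The next
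result shows how little room is left. AS regularity also makes sense for
$\ZZ$-algebras \cite{VdB1}, and connected graded algebras give the $\ZZ$-algebras
of period one.

\begin{corollary}
\label{cor0.6}
There is an AS regular $\ZZ$-algebra of dimension $4$, period $2$ and polynomial
growth which is a domain and is not noetherian.
\end{corollary}

The example can be understood as follows. Regard $u,v$ as coordinates on $\PP^1$.
The $s_i$ are the relations of a skew polynomial ring in $x_1,x_2,x_3$, whose
parameter varies over $\PP^1$ and takes the forbidden values $0$ and $\infty$.
The $r_i$ say that each $x_i$ moves $\PP^1$ by an automorphism. If these
automorphisms were trivial, the forbidden values would cause exponential growth
(Example \ref{ex6.1}). For independent $t_i$, each orbit meets the degeneracy
along at most one line in the lattice $\ZZ^3$ of monomials. We call such a line a
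staircase. A single staircase does not disturb the exactness of the Koszul
complex. But it forbids any reordering of a word that follows it, and this
produces the ideals in Theorem \ref{thm0.3}(d).

The closest earlier examples known to us are those of Rogalski and Sierra
\cite{RS}. They are connected graded domains of global dimension four and
GK-dimension four, some noetherian and some not, but they are not AS Gorenstein.
The idea of separating base points by an automorphism of infinite order comes
from that paper and from \cite{KRS}, and our description of homogeneous
components by line bundles follows \cite{AV}. The bimodule complex that we use
has the self-dual form familiar from the theory of superpotentials
\cite{Gi, BSW, VdB2}.

Section \ref{sec1} constructs this complex and reduces the CY property to finding
two suitable modules. Section \ref{sec2} contains the combinatorics of
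staircases, which is used in Section \ref{sec3} to let $A$ act on binary forms.
Sections \ref{sec4} and \ref{sec5} prove Theorem \ref{thm0.3}. The corollaries are
proved in Section \ref{sec6}, where we also pose some questions.

\section{A self-dual complex of bimodules}
\label{sec1}

Let $R=\{r_1,r_2,r_3,s_1,s_2,s_3\}$, and put $r_i^*=s_i$ and $s_i^*=r_i$. The
symmetry of $A$ comes from the following identity.

\begin{lemma}
\label{lem1.1}
The element $\sum_i r_is_i$ is zero in $\kk Q/[\kk Q,\kk Q]$.
\end{lemma}

\begin{proof}
In this quotient a cycle is identified with its rotations. Let $C_i$ and $C_i'$
be the classes of $vx_iux_jux_k$ and $ux_ivx_jvx_k$. Let $D_i$ and $D'_i$ be the
classes of $vx_iux_kux_j$ and $ux_ivx_kvx_j$. Expanding gives
\begin{align*}
r_i\,x_ja_ix_k&=(t_jC_j-t_iC_i)+(t_jt_kC_i'-t_kt_iC_j'),\\
r_i\,x_kb_ix_j&=(t_jt_kD_k-t_kt_iD_i)+(t_jD_i'-t_iD_k').
\end{align*}
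Each bracket sums to zero over the three cyclic permutations.
\end{proof}

Let $\Xi$ be a finite set of symbols $\xi$, each with a source $s(\xi)$ and a
target $t(\xi)$ in $\{0,1\}$. Write $A\Xi A$ for the projective bimodule
$\bigoplus_\xi Ae_{s(\xi)}\otimes e_{t(\xi)}A$, and $p[\xi]q$ for its pure
tensors. Let $(-)^\vee=\Hom_{A^e}(-,A^e)$. Then $(A\Xi A)^\vee=A\Xi^\vee A$, where
$\xi^\vee$ goes from $t(\xi)$ to $s(\xi)$. A term $p[\eta]q$ in the image of
$[\xi]$ under a bimodule map becomes a term $q[\xi^\vee]p$ in the image of
$[\eta^\vee]$ under the dual map.

Let $Q_0$ and $Q_1$ be the sets of vertices and arrows. For $\rho\in R$, a sum
indexed by $\rho=\rho'\alpha\rho''$ runs over the occurrences of arrows $\alpha$
in the monomials of $\rho$, with their coefficients. Consider
\[
P\colon\quad 0\to AQ_0^\vee A\xrightarrow{d_4}AQ_1^\vee A\xrightarrow{d_3}ARA
\xrightarrow{d_2}AQ_1A\xrightarrow{d_1}AQ_0A\to 0,
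\]
where
\[
d_1[\alpha]=\alpha[t(\alpha)]-[s(\alpha)]\alpha,\qquad
d_2[\rho]=\sum_{\rho=\rho'\alpha\rho''}\rho'[\alpha]\rho'',\qquad
d_3=\theta d_2^\vee,\qquad d_4=d_1^\vee,
\]
and $\theta\colon (ARA)^\vee\to ARA$ is the isomorphism
$[\rho^\vee]\mapsto[\rho^*]$. The maps are homogeneous if the generators of the
five terms, from right to left, have degrees $0,1,3,5,6$. It is standard that
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
ARA\xrightarrow{d_2}AQ_1A\xrightarrow{d_1}AQ_0A\longrightarrow A\longrightarrow 0
\end{equation}
is exact; see \cite{BK}.

\begin{lemma}
\label{lem1.2}
The sequence $P$ is a complex, and $P^\vee\cong P(6)[-4]$.
\end{lemma}

\begin{proof}
We have $d_1d_2=0$, and hence $d_3d_4=\theta(d_1d_2)^\vee=0$. Fix an arrow
$\alpha$. For a cycle in $Q$, form the sum of the elements $p[\beta]q\in AQ_1A$
over all ways of rotating the cycle into the form $\alpha p\beta q$ with $\beta$
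an arrow. This defines a linear map $H_\alpha$ on $\kk Q/[\kk Q,\kk Q]$.

Apply $H_\alpha$ to $\sum_i r_is_i$. The terms in which $\alpha$ and $\beta$ both
come from $r_i$ add up to zero, because $s_i$ is then a factor of $p$ or $q$. The
same holds with $r_i$ and $s_i$ exchanged. What remains is
\[
\sum_{\rho\in R}\ \sum_{\rho=\rho'\alpha\rho''}\rho''\,d_2[\rho^*]\,\rho'
=d_2d_3[\alpha^\vee].
\]
So $d_2d_3=0$ by Lemma \ref{lem1.1}. Finally $\theta^\vee=\theta$, so the
differentials of $P^\vee$ are $d_4$, $\theta^{-1}d_3$, $d_2\theta$ and $d_1$.
\end{proof}

Let $S_w$ be the graded simple module at the vertex $w$, and let
$S=S_0\oplus S_1=A/A_{\geq1}$. For a right module $N$ put
$K_w(N)=N\otimes_AP\otimes_AS_w$. We will need the differentials explicitly. In
$K_0(N)$ they are
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\begin{aligned}
d_1(f[x_i])&=fx_i,\\
d_2(f[s_i])&=fx_ja_i[x_k]-fx_kb_i[x_j],\\
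d_3(f[u^\vee]+g[v^\vee])&=\textstyle\sum_i(t_j\,fx_iv-t_i\,gx_iu)[s_i],\\
d_4(f)&=-fu[u^\vee]-fv[v^\vee],
\end{aligned}
\end{equation}
and in $K_1(N)$ they are
\begin{equation}
\label{E1.2.2}\tag{E1.2.2}
\begin{aligned}
d_1(f[u]+g[v])&=fu+gv,\\
d_2(f[r_i])&=t_j\,fux_i[v]-t_i\,fvx_i[u],\\
d_3(f[x_i^\vee])&=fa_kx_j[r_k]-fb_jx_k[r_j],\\
d_4(f)&=-\textstyle\sum_i fx_i[x_i^\vee].
\end{aligned}
\end{equation}

\begin{proposition}
\label{pro1.3}
Suppose that for $w=0,1$ there is an $\NN$-graded right $A$-module $N_w$ such that
$K_{1-w}(N_w)$ is exact, and the homology of $K_w(N_w)$ is one-dimensional and
lies in homological and internal degree $0$. Then $N_w\cong e_wA$, the complex
$P$ is a resolution of $A$, and $A$ is CY of dimension $4$. Moreover $A$ has
global dimension $4$, and on either side
\begin{equation}
\label{E1.3.1}\tag{E1.3.1}
\RHom_A(S_w,A)\cong S_w(6)[-4].
\end{equation}
\end{proposition}

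\begin{proof}
The sequence \eqref{E1.1.1} is an exact sequence of projective right modules, so
it remains exact after applying $-\otimes_AS$. Therefore
$K_0(N)\oplus K_1(N)$ computes $\Tor_0^A(N,S)$ and $\Tor_1^A(N,S)$. By hypothesis
$N_w$ has a single generator, at the vertex $w$, and $\Tor_1^A(N_w,S)=0$. The
graded Nakayama lemma gives $N_w\cong e_wA$.

Now $A\cong N_0\oplus N_1$, so the hypothesis says that $P\otimes_AS$ resolves
$S$. The augmented complex $P\to A$ is a bounded complex of $\NN$-graded
projective right modules which becomes exact after applying $-\otimes_AS$. It is
exact by the graded Nakayama lemma. Lemma \ref{lem1.2} now shows that
$\RHom_{A^e}(A,A^e)\cong A(6)[-4]$. It also gives
\[
\RHom_A(S_w,A)=\Hom_A(P\otimes_AS_w,A)\cong S_w\otimes_AP^\vee\cong S_w(6)[-4],
\]
and similarly on the other side. The global dimension is at most the length of
$P$, and it is at least $4$ by \eqref{E1.3.1}.
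\end{proof}

\section{Staircases}
\label{sec2}

In this section only, $(i,j,k)$ is an arbitrary permutation of $(1,2,3)$. Let
$\ep_1,\ep_2,\ep_3$ be the standard basis of $\ZZ^3$, which we order
componentwise. For $m\in\NN^3$ let $[0,m]$ be the box
$\{p\mid 0\leq p\leq m\}$, and put
\[
|m|=m_1+m_2+m_3,\qquad \delta(m)=2m_1m_2m_3+m_1m_2+m_2m_3+m_3m_1 .
\]

\begin{definition}
\label{def2.1}
A \emph{staircase} is a lattice path in $\ZZ^3$, infinite in both directions,
whose steps repeat the pattern $\ep_1,\ep_2,\ep_3$ or the pattern
$\ep_3,\ep_2,\ep_1$. We call it \emph{positive} or \emph{negative} accordingly.
We write $\ell_{ij}(q)$ for the unique staircase which arrives at $q$ by a step
$\ep_i$ followed by a step $\ep_j$. For $m\in\NN^3$ with $m_i\geq1$, let
\[
\Sigma_i(m)=\{\ell_{ih}(q)\mid h\neq i,\ q\in[0,m],\ q_i=m_i,\ q_h\geq 1\}.
\]
\end{definition}

Every staircase has exactly one step $\ep_i$ ending in the plane $p_i=m_i$. It
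belongs to $\Sigma_i(m)$ precisely when this step and the next one both lie in
$[0,m]$. In particular the staircases listed in the definition are distinct.

\begin{lemma}
\label{lem2.2}
Let $0\neq m\in\NN^3$.
\begin{enumerate}
\item[(a)] If $m_i\geq1$, then $\Sigma_i(m)$ has $\delta(m)-\delta(m-\ep_i)$
elements.
\item[(b)] Suppose that $m_i,m_j\geq1$. Let
$E=\{q\in[0,m]\mid q_i=m_i,\ q_j=m_j\}$, and let $T$ be the set of staircases
$\ell_{ij}(q)$ and $\ell_{ji}(q)$ with $q\in E$. Then $\Sigma_i(m)$ is the
disjoint union of $\Sigma_i(m-\ep_j)$ and $T\setminus\{\ell_{ji}(m)\}$.
\item[(c)] For every staircase $\ell$ there is an $h$ with $m_h\geq 1$ and
$\ell\notin\Sigma_h(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both numbers equal $m_j(m_k+1)+m_k(m_j+1)$.

(b) The elements of $\Sigma_i(m)$ with $q_j<m_j$ form $\Sigma_i(m-\ep_j)$. The
others are the $\ell_{ij}(q)$ with $q\in E$, and the $\ell_{ik}(q)$ with $q\in E$
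and $q_k\geq1$. Now $\ell_{ik}(q)=\ell_{ji}(q-\ep_k)$, and $q-\ep_k$ runs over
$E\setminus\{m\}$. The staircase $\ell_{ji}(m)$ differs from all of these.

(c) If no step of $\ell$ lies in $[0,m]$, take any $h$ with $m_h\geq1$. Otherwise
let $\ep_h$ be the direction of the last step of $\ell$ in $[0,m]$, so that
$m_h\geq1$. Suppose that $\ell\in\Sigma_h(m)$. The step $\ep_h$ of $\ell$ ending
in the plane $p_h=m_h$ is then the last step of direction $\ep_h$ in the box, and
it is followed by another step in the box. This contradicts the choice of $h$.
\end{proof}

\section{An action on binary forms}
\label{sec3}

We return to cyclic triples $(i,j,k)$. Define characters
$\pi,\lambda\colon\ZZ^3\to\kk^\times$ by
\[
\pi(\ep_i)=t_j,\qquad \lambda(\ep_i)=t_i/t_j .
\]
For a staircase $\ell$ and a point $p$ on it, put
\[
\kappa(\ell)=\begin{cases}
t_k\lambda(p)&\text{if $\ell$ is positive and leaves $p$ by a step $\ep_k$,}\\
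t_k^{-1}\lambda(p)&\text{if $\ell$ is negative and reaches $p$ by a step $\ep_k$.}
\end{cases}
\]
This does not depend on $p$, because $t_i\lambda(\ep_k)=t_k$ and
$t_j^{-1}\lambda(\ep_j)=t_k^{-1}$. Let $c_\ell=U+\kappa(\ell)V$, a linear form in
the commutative polynomial ring $\kk[U,V]$. The next lemma is the only place where
the independence of the $t_i$ is used.

\begin{lemma}
\label{lem3.1}
Distinct staircases give coprime forms $c_\ell$.
\end{lemma}

\begin{proof}
The scalar $\kappa(\ell)$ is a Laurent monomial in $t_1,t_2,t_3$ whose total
degree is $1$ or $-1$, according as $\ell$ is positive or negative. So it
determines the sign of $\ell$. Taking $k=1$ in the definition, it then determines
$\lambda(p)$, and hence determines $p$ modulo $\one=(1,1,1)$. This determines
$\ell$.
\end{proof}

For $m_i\geq1$ let $G_i(m)=\prod_{\ell\in\Sigma_i(m)}c_\ell$. The set $T$ in Lemma
\ref{lem2.2}(b) is symmetric in its two indices. Hence, for any $h\neq h'$ with
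$m_h,m_{h'}\geq1$, that lemma gives
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
G_h(m-\ep_{h'})\,c_{\ell_{hh'}(m)}\,G_{h'}(m)
=G_{h'}(m-\ep_h)\,c_{\ell_{h'h}(m)}\,G_h(m);
\end{equation}
both sides equal $G_h(m-\ep_{h'})G_{h'}(m-\ep_h)\prod_{\ell\in T}c_\ell$. It also
shows that
\begin{equation}
\label{E3.1.2}\tag{E3.1.2}
G_h(m-\ep_{h'})\,c_{\ell_{hh'}(m)}\quad\text{divides}\quad G_h(m).
\end{equation}

For $m\in\NN^3$ and $n\in\ZZ$, let $M_{m,n}$ be a copy of the space of forms of
degree $\delta(m)+n$ in $\kk[U,V]$. Put $M_{m,n}=0$ if $m\notin\NN^3$. We define
operators on $M=\bigoplus M_{m,n}$, written on the right, by the following
multiplications:
\[
\begin{array}{lll}
u\colon M_{m,n}\to M_{m,n+1}&\text{by}&\pi(m)U,\\[2pt]
v\colon M_{m,n}\to M_{m,n+1}&\text{by}&\pi(m)\lambda(m)V,\\[2pt]
x_i\colon M_{m-\ep_i,n}\to M_{m,n}&\text{by}&t_k^{-m_j}G_i(m).
\end{array}
\]
The degrees match by Lemma \ref{lem2.2}(a). Every word in the five letters acts on
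$M$, whether or not it is a path in $Q$.

\begin{lemma}
\label{lem3.2}
As operators on $M$ we have
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
\begin{gathered}
uv=vu,\qquad x_iu=t_j\,ux_i,\qquad x_iv=t_i\,vx_i,\\
x_ja_i=t_k\,a_kx_j,\qquad x_kb_i=t_k\,b_jx_k,
\end{gathered}
\end{equation}
and $r_i=s_i=0$.
\end{lemma}

\begin{proof}
The first three identities are immediate from the definitions. They imply the
next two, and they give $r_i=x_iuv-x_ivu=0$.

Suppose that $m_j,m_k\geq1$. The positive staircase $\ell_{jk}(m)$ leaves
$m-\ep_k$ by a step $\ep_k$, and the negative staircase $\ell_{kj}(m)$ reaches
$m-\ep_j$ by a step $\ep_k$. Therefore
\begin{equation}
\label{E3.2.2}\tag{E3.2.2}
\begin{aligned}
a_i&\text{ acts on $M_{m-\ep_k,n}$ by } t_i^{-1}\pi(m)\,c_{\ell_{jk}(m)},\\
b_i&\text{ acts on $M_{m-\ep_j,n}$ by } \pi(m)\,c_{\ell_{kj}(m)}.
\end{aligned}
\end{equation}
So $x_ja_ix_k$ and $x_kb_ix_j$ act on $M_{m-\ep_j-\ep_k,n}$ by the same scalar
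$\pi(m)t_i^{-m_k}t_j^{-m_i}$ times
\[
G_j(m-\ep_k)\,c_{\ell_{jk}(m)}\,G_k(m)\qquad\text{and}\qquad
G_k(m-\ep_j)\,c_{\ell_{kj}(m)}\,G_j(m),
\]
respectively. These are equal by \eqref{E3.1.1}.
\end{proof}

We need two families of exact sequences. The first is the Koszul complex of
$\kk[U,V]$. For $m\in\NN^3$ the sequence
\begin{equation}
\label{E3.2.3}\tag{E3.2.3}
0\to M_{m,n-2}\xrightarrow{f\mapsto(fu,fv)}M_{m,n-1}^{\oplus2}
\xrightarrow{(f,g)\mapsto fv-gu}M_{m,n}\to0
\end{equation}
is exact unless $\delta(m)+n=0$. The second is
\[
C(m,n)\colon\ 0\to M_{m-\one,n-1}\xrightarrow{\partial_3}
\bigoplus_iM_{m-\ep_j-\ep_k,n-1}\xrightarrow{\partial_2}
\bigoplus_iM_{m-\ep_i,n}\xrightarrow{\partial_1}M_{m,n}\to0 .
\]
Writing $f[i]$ for an element of the $i$th summand, the maps are
\[
\partial_1(f[i])=fx_i,\qquad
\partial_2(f[i])=fx_ja_i[k]-fx_kb_i[j],\qquad
\partial_3(f)=\sum_it_k^{-1}fx_i[i].
\]
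We have $\partial_1\partial_2(f[i])=fs_i=0$. By \eqref{E3.2.1}, the $k$th component
of $\partial_2\partial_3(f)$ is
\[
f\,(t_k^{-1}x_ix_ja_i-t_i^{-1}x_jx_ib_j)=f\,(x_ia_kx_j-x_jb_kx_i)=fs_k=0 .
\]
So $C(m,n)$ is a complex.

\begin{proposition}
\label{pro3.3}
Let $0\neq m\in\NN^3$. Then $C(m,n)$ is exact if $n\geq0$, and also if $n=-1$ and
$|m|=1$.
\end{proposition}

\begin{proof}
We may assume that $\kk$ is algebraically closed. The differentials are matrices of
binary forms. So $C(m,n)$ is the complex of global sections of a complex
$\mathcal C$ of vector bundles on $\PP^1$, in which $M_{m',n'}$ is replaced by
$\mathcal O(\delta(m')+n')$ when $m'\in\NN^3$. By the hypothesis on $n$, all these
line bundles have degree at least $-1$, and so have no $H^1$. It therefore
suffices to show that $\mathc{C}$ is exact on the fibre at each closed point $z$.

By Lemma \ref{lem3.1}, at most one of the forms $c_\ell$ vanishes at $z$. By Lemma
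\ref{lem2.2}(c) there is an $h$ with $m_h\geq1$ and $G_h(m)(z)\neq0$. The nonzero
summands of $\mathcal C$ are indexed by the subsets $I$ of $\{i\mid m_i\geq1\}$,
where the summand $I$ has weight $m-\sum_{i\in I}\ep_i$. The summands with
$h\notin I$ form a subcomplex. The component of the differential from the
summands containing $h$ to this subcomplex is diagonal, and sends $I\cup\{h\}$ to
$I$. By \eqref{E3.2.2}, it is given up to a nonzero scalar by
\[
G_h(m),\qquad G_h(m-\ep_{h'})\,c_{\ell_{hh'}(m)},\qquad G_h(m-\one+\ep_h),
\]
according as $I$ is empty, equals $\{h'\}$, or has two elements. Each of these
forms divides $G_h(m)$ by \eqref{E3.1.2}, and so is nonzero at $z$. The fibre of
$\mathcal C$ at $z$ is thus the mapping cone of an isomorphism, and is exact.
\end{proof}

\section{Proof of the Calabi-Yau property}
\label{sec4}

For $w\in\{0,1\}$ define $N_w=N_we_0\oplus N_we_1$ by
\[
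N_we_{w'}=\bigoplus_{m\in\NN^3}M_{m,\,|m|+w'-w}.
\]
The operators $u,v$ map $N_we_0$ to $N_we_1$, and the $x_i$ map $N_we_1$ to
$N_we_0$. By Lemma \ref{lem3.2}, $N_w$ is a right $A$-module. We grade it by
placing $M_{m,n}$ in degree $|m|+n$. Since $M_{0,-1}=0$, it is $\NN$-graded, with
degree zero part $M_{0,0}=\kk$ at the vertex $w$.

\begin{proposition}
\label{pro4.1}
The modules $N_0$ and $N_1$ satisfy the hypothesis of Proposition \ref{pro1.3}.
\end{proposition}

\begin{proof}
Each complex $K_{w'}(N_w)$ is a direct sum of strands, one for each summand
$M_{m,n}$ of $N_we_{w'}$. We show that a strand is exact unless $(m,n)=(0,0)$, in
which case it is $\kk$ in homological degree $0$.

First let $w'=0$, so that $n=|m|-w$. The strand is
\[
M_{m-\one,n-3}\to M_{m-\one,n-2}^{\oplus2}\to\bigoplus_iM_{m-\ep_j-\ep_k,n-1}
\to\bigoplus_iM_{m-\ep_i,n}\to M_{m,n}.
\]
If $m=0$ it consists of the single term $M_{0,n}$, which is $\kk$ for $n=0$ and
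zero for $n=-1$. Suppose that $m\neq0$. In \eqref{E1.2.1} we have
$d_1=\partial_1$ and $d_2=\partial_2$, while \eqref{E3.2.1} gives
\[
d_3(f[u^\vee]+g[v^\vee])=\sum_it_it_j\,(fv-gu)x_i[s_i]
=t_1t_2t_3\,\partial_3(fv-gu).
\]
Up to scalars, the strand is therefore the splice of $C(m,n)$ with the sequence
\eqref{E3.2.3} ending in $M_{m-\one,n-1}$. The first is exact because $n\geq0$. The
second is zero unless $m\geq\one$, and then it is exact because $n-1\geq1$.

Now let $w'=1$, so that $n=|m|+1-w$. The strand is
\[
M_{m-\one,n-3}\to\bigoplus_iM_{m-\ep_j-\ep_k,n-3}\to\bigoplus_iM_{m-\ep_i,n-2}
\to M_{m,n-1}^{\oplus2}\to M_{m,n}.
\]
If $m=0$ it is $\kk$ for $n=0$, and an isomorphism $\kk^2\to M_{0,1}$ for $n=1$.
Suppose that $m\neq0$. By \eqref{E3.2.1}, the maps \eqref{E1.2.2} satisfy
\begin{align*}
d_2(f[r_i])&=(fx_i)u[v]-(fx_i)v[u],\\
d_3(f[x_i^\vee])&=t_k^{-1}\big(fx_ja_i[r_k]-fx_kb_i[r_j]\big).
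\end{align*}
Identify $[r_i]$ with $[i]$ and $[x_i^\vee]$ with $t_k^{-1}[i]$. Then
$d_3=\partial_2$ and $d_4=-\partial_3$. After the change of coordinates
$(f,g)\mapsto(g,-f)$ on $M_{m,n-1}^{\oplus2}$, the strand becomes the splice of the
sequence \eqref{E3.2.3} ending in $M_{m,n}$ with $C(m,n-2)$. The first is exact
because $n\geq1$. The second is exact by Proposition \ref{pro3.3}, because
$n-2\geq|m|-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}(a,b)]
Part (a) follows from Propositions \ref{pro1.3} and \ref{pro4.1}. These also give
$e_wA\cong N_w$. Since
\[
\delta(m)+|m|+1=(m_1+1)(m_2+1)(m_3+1)+m_1m_2m_3,
\]
the Hilbert series of $e_wAe_{w'}$, graded by the number of letters $x_i$, is
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
\frac{1+z^3}{(1-z)^6}+\frac{w'-w}{(1-z)^3}.
\end{equation}
Hence $\dim_\kk A_n$ lies between two positive multiples of $n^5$ for $n\geq 1$.
This proves (b).
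\end{proof}

\section{Zero-divisors and ideals}
\label{sec5}

The \emph{weight} of a word is the vector $m\in\NN^3$ which counts its letters
$x_1,x_2,x_3$. The relations are homogeneous, so weight is a grading on $A$. An
element $f\in e_wAe_{w'}$ of weight $m$ acts on each $M_{p,n}$, for $p\in\NN^3$,
as multiplication by a form $f_p$ which does not depend on $n$. The isomorphism
$e_wA\cong N_w$ sends $f$ to $f_0$. In particular $f=0$ if and only if $f_0=0$.

\begin{lemma}
\label{lem5.1}
If $f\in e_wAe_{w'}$ is nonzero and homogeneous for the weight grading, then
$f_p\neq0$ for all $p\in\NN^3$.
\end{lemma}

\begin{proof}
Every word $\omega$ acts on $M_{p,n}$ by a nonzero form $\omega_p$. Let
$\omega,\omega'$ be words of the same weight and the same length. We claim that
there is a rational function $\varphi$ with
\[
\omega_p/\omega'_p=\varphi(\lambda(p)V/U)\qquad\text{for all }p\in\NN^3.
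\]
Since $\lambda$ is a character, the claim for a pair of words is preserved when
both are multiplied by a word on either side. So it suffices to check it for the
pairs $(v,u)$, $(x_iu,ux_i)$ and $(x_jx_k,x_kx_j)$. For the first two the ratios
are $\lambda(p)V/U$ and $t_j$. For the third, the relation $s_i=0$ shows that the
ratio is
\[
\frac{(b_i)_{p+\ep_k}}{(a_i)_{p+\ep_j}}
=\frac{t_i}{t_k}\cdot
\frac{t_k+\lambda(\ep_k)\lambda(p)V/U}{1+t_k\lambda(\ep_j)\lambda(p)V/U}.
\]
This proves the claim.

Paths with the same weight and the same endpoints have the same length. So if
$\omega$ is one of the paths occurring in $f$, then
$f_p=\omega_p\,\varphi(\lambda(p)V/U)$ for a rational function $\varphi$
independent of $p$. As $f_0\neq0$, we have $\varphi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}(c)]
Let $f\in e_aAe_b$ and $g\in e_bAe_c$ be nonzero. To show that $fg\neq0$ we may
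pass to leading terms for the lexicographic order on weights, and so assume that
both are homogeneous. If $f$ has weight $m$, then $(fg)_0=f_0\,g_m$, which is
nonzero by Lemma \ref{lem5.1}. So $A$ is a piecewise domain. It is prime because
every $e_aAe_b$ is nonzero.

The domain $e_wAe_w$ has finite GK-dimension, so it is an Ore domain
\cite[Proposition 4.13]{KL}. Every nonzero submodule of $e_wA$ meets $e_wAe_w$ in
a nonzero right ideal. Hence $e_wA$ is uniform, and $A$ has right uniform dimension
two. If $0\neq f\in A$, choose $w$ with $fe_w\neq0$. The right annihilator of $f$
meets $e_wA$ in zero, so it is not essential. Thus $A$ is prime and right
nonsingular of finite uniform dimension, and so it is right Goldie
\cite[Theorem 2.3.6]{MR}. The same argument applies on the left.
\end{proof}

For the last part of the theorem, define the \emph{$x$-word} of a path to be the
word obtained by deleting the letters $u$ and $v$. The $x$-word of $g_n$ is
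\[
X_n=x_1(x_1x_2x_3)^nx_3,
\]
of weight $m(n)=(n+1,n,n+1)$. Let $\ell$ be the positive staircase which leaves
the point $(1,0,0)$ by a step $\ep_1$.

\begin{lemma}
\label{lem5.2}
Let $n\geq1$, and let $\omega$ be a path in $Q$ of weight $m(n)$. Then $c_\ell$
does not divide $\omega_0$ if and only if the $x$-word of $\omega$ is $X_n$.
\end{lemma}

\begin{proof}
View the $x$-word of $\omega$ as a lattice path $\gamma$ from $0$ to $m(n)$. Up to
a scalar and a monomial in $U$ and $V$, the form $\omega_0$ is the product of the
$G_i(p)$ over the steps $p-\ep_i\to p$ of $\gamma$. By Lemma \ref{lem3.1},
$c_\ell$ divides $\omega_0$ if and only if $\ell\in\Sigma_i(p)$ for one of these
steps.

A \emph{slab} is the part of the box $[0,m(n)]$ between two consecutive planes
$p_i=c-1$ and $p_i=c$. The path $\gamma$ crosses each of the $3n+2$ slabs once, and
it is determined by the order in which it does so. The part of $\ell$ in the box
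consists of $3n$ steps, through points
\[
q^0=(1,0,0),\ q^1,\ \dots,\ q^{3n}=(n+1,n,n).
\]
Let $Z_a$ be the slab crossed by the step $q^{a-1}\to q^a$. The two remaining slabs
are $\{0\leq p_1\leq 1\}$, which $\gamma$ must cross before $Z_1$, and
$\{n\leq p_3\leq n+1\}$, which it must cross after $Z_{3n}$.

Let $p-\ep_i\to p$ be a step of $\gamma$. We have $\ell\in\Sigma_i(p)$ if and only
if the step crosses some $Z_a$ with $a<3n$ and $p\geq q^{a+1}$. The inequality
$p\geq q^{a+1}$ says that $\gamma$ has crossed all of $Z_1,\dots,Z_{a+1}$ when it
reaches $p$. Therefore $c_\ell$ does not divide $\omega_0$ if and only if, for
every $a<3n$, the slab $Z_a$ is not the last of $Z_1,\dots,Z_{a+1}$ to be crossed.
By induction on $a$, this holds if and only if $\gamma$ crosses
$Z_1,\dots,Z_{3n}$ in that order. The only such path is the one given by $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}(d)]
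Suppose that $g_n$ lies in the ideal generated by the $g_{n'}$ with $n'\neq n$. By
homogeneity, $g_n$ is then equal in $A$ to a linear combination of paths $\omega$
from $0$ to $0$ of weight $m(n)$, each of which contains some such $g_{n'}$ as a
subpath. The $x$-word of $\omega$ contains $X_{n'}$ as a consecutive subword. But
$X_n$ does not contain $X_{n'}$, because $x_1x_1$ occurs only at the start of $X_n$
and $x_3x_3$ occurs only at its end. By Lemma \ref{lem5.2}, $c_\ell$ divides every
$\omega_0$ and does not divide $(g_n)_0$. This is a contradiction.
\end{proof}

\section{Applications and questions}
\label{sec6}

We now prove the corollaries stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor0.4}]
Let $A'=A[z_1,\dots,z_{d-4}]$ with central variables of degree one. Tensoring $P$
with the Koszul bimodule resolution of the polynomial ring shows that $A'$ is CY
of dimension $d$. It has GK-dimension $d+2$, and it is a piecewise domain by
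comparison of leading coefficients. So it is prime Goldie, as in the proof of
Theorem \ref{thm0.3}(c). It is not noetherian, since $A$ is a factor ring.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.5}]
The algebra $B$ is generated by the $ux_i$ and the $vx_i$. It is a domain by
Theorem \ref{thm0.3}(c), and its Hilbert series is given by \eqref{E4.1.1}. The
$g_n$ belong to $B$, so the ideals of $B$ generated by $g_1,\dots,g_n$ form a
strictly increasing chain.

It remains to prove the Gorenstein property. Write $e=e_0$. Every arrow lies in
$AeA$, so a left $A$-module killed by $e$ is a direct sum of copies of $S_1$. For
any such module $L$ we have $\RHom_A(L,Ae)=0$, by \eqref{E1.3.1}. Let $N$ be a left
$B$-module. The modules $\Tor_n^B(Ae,N)$ with $n>0$ are killed by $e$, because
$eAe=B$. Hence
\[
\RHom_B(N,B)\cong\RHom_A(Ae\otimes^L_BN,Ae)\cong\RHom_A(Ae\otimes_BN,Ae).
\]
Since $A$ has global dimension $4$, the left injective dimension of $B$ is at most
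$4$. Now take $N=\kk$. The kernel of the surjection $Ae\otimes_B\kk\to S_0$ is
killed by $e$, so $\RHom_B(\kk,B)\cong\RHom_A(S_0,Ae)$. By \eqref{E1.3.1} this is
one-dimensional and lies in cohomological degree $4$. The same argument applies to
right modules.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.6}]
Consider the $\ZZ$-algebra $C$ with $C_{ab}=e_{\bar a}A_{b-a}$, where $\bar a$ is
the residue of $a$ modulo $2$. It is connected and has period $2$, and
$\dim_\kk C_{ab}$ is bounded by a polynomial in $b-a$. Its indecomposable
projective modules and its simple modules correspond to shifts of the $e_wA$ and
the $S_w$. By Proposition \ref{pro1.3}, each simple module has projective dimension
$4$. By \eqref{E1.3.1}, for each indecomposable projective module the Ext groups
from all the simple modules have total dimension one. These are the conditions
which define AS regularity in \cite{VdB1}. Products of nonzero composable
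elements are nonzero by Theorem \ref{thm0.3}(c). Finally, the graded submodules
$g_1A+\dots+g_nA$ of $e_0A$ form a strictly increasing chain.
\end{proof}

Some hypothesis on the parameters is needed for polynomial growth.

\begin{example}
\label{ex6.1}
Take $t_1=t_2=t_3=t$ in \eqref{E0.2.1}, and let $A_t$ be the resulting algebra.
Let $F=\kk\langle x_1,x_2,x_3\rangle/(x_2x_1,x_3x_2,x_1x_3)$, which has
exponential growth. Let $E_{ab}$, for $a,b\in\{0,1\}$, be matrix units. The
assignment
\[
e_w\mapsto E_{ww},\qquad u\mapsto -tE_{01},\qquad v\mapsto E_{01},\qquad
x_i\mapsto x_iE_{10}
\]
respects the relations. It defines a homomorphism $A_t\to M_2(F)$ which maps
$e_0A_te_0$ onto $FE_{00}$. So $A_t$ has exponential growth.
\end{example}

Our construction uses automorphisms of $\PP^1$ of infinite order, and these do not
exist over a finite field.

\begin{question}
\label{que6.2}
Is every graded skew CY algebra of finite GK-dimension over a finite field
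noetherian?
\end{question}

By Theorem \ref{thm0.3} and Corollary \ref{cor0.6}, any proof of the noetherian
conjecture in dimension four or more must use connectedness in an essential way,
even for domains. The algebra $A$ also has GK-dimension strictly larger than its
global dimension, which suggests a refinement of Question \ref{que0.2}.

\begin{question}
\label{que6.3}
Let $A'$ be a graded skew CY algebra which is a prime piecewise domain, and whose
GK-dimension equals its global dimension. Must $A'$ be noetherian?
\end{question}

\end{document}
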